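\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\SINR}{\mathrm{SINR}}
\def\Proof{\par\noindent{\bf Proof:~}}
\def\QED{\hfill\rule{4pt}{8pt}\par\medskip}

\title{The Number of Cells in a Wireless Reception Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An SINR diagram records where each of $n$ simultaneously transmitting stations
is heard. When the powers differ, a reception zone may break into many cells.
For path-loss parameter $\alpha=2$, Kantor, Lotker, Parter and Peleg bounded
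the number of cells in $\R^d$ by $O(n^{d+1})$, built planar networks with
$\Omega(n)$ cells, and conjectured that the planar count is linear.
We lower the upper bound to $O(n^d)$, for every even $\alpha$.
The new bound remains valid when the stations are mounted above the plane of
the receivers, and in that setting the planar bound $O(n^2)$ is tight.
Without elevation, we find a sharp transition: every zone is connected if
$\alpha\le d-2$, whereas for every $\alpha>d-2$ a single zone can have
$\Omega(n^{\lceil d/2\rceil})$ cells. Linear growth therefore fails in $\R^3$.
On the other hand, in every dimension and for every $\alpha$, the number of cells
is $O(n)$ on average over the reception threshold, and only
$O(n\log^{d+2}(1/\epsilon))$ cells contain a point that exceeds the threshold by
a factor $1+\epsilon$. The worst case of the original planar conjecture is
narrowed but not settled.
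\end{abstract}

\section{Introduction}

\paragraph{Background and motivation:}
A receiver decodes a station only when that station's signal outweighs
everything else that reaches it. In the \emph{signal to interference plus noise
ratio} (SINR) model, the stations $s_1,\dots,s_n$ transmit with powers
$\psi_1,\dots,\psi_n$, and $s_i$ is heard at a point $p\in\R^d$ if
$$\SINR(s_i,p)~=~\frac{\psi_i|p-s_i|^{-\alpha}}
{\sum_{j\ne i}\psi_j|p-s_j|^{-\alpha}+N}~\ge~\beta .$$
Here $N\ge0$ is the noise, $\alpha>0$ is the path-loss parameter and
$\beta\ge1$ is the reception threshold. The points that hear $s_i$ form its
\emph{reception zone}. The connected components of the zones are the
\emph{cells} of the \emph{SINR diagram}. Their number is the most basic measure
of the complexity of the diagram, and it enters the analysis of point location
structures.

With equal powers the zones are convex \cite{Avin}. Kantor, Lotker, Parter and
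Peleg \cite{KLPP} studied arbitrary powers. They proved that for $\alpha\ge2$
each zone becomes connected when the diagram is drawn in $\R^{d+1}$.
In $\R^d$ itself, for $\alpha=2$, they showed that there are at most $2n-1$ cells
when $d=1$ and $O(n^{d+1})$ cells in general, and they gave a planar network
in which one zone has $\Omega(n)$ cells. They conjectured that their upper bound
is not tight and that their construction is nearly extremal. For the plane, the
conjectured answer is $\Theta(n)$. To our knowledge, neither bound has been
improved since.

\paragraph{Contributions:}
Call a network \emph{flat} if its stations lie in the space $\R^d$ of the
receivers, as in \cite{KLPP}. We also consider \emph{elevated} networks, whose
stations may have any nonnegative height above $\R^d$, like antennas on masts.
Every flat network is an elevated one.

Our first result is that for every even $\alpha$, an elevated network has
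$O(n^d)$ cells (Theorem~\ref{thm:upper}). This is the order that the
Milnor--Thom bound gives for a \emph{single} zone, so the whole diagram costs no
more than that. For $d=2$ the bound is optimal: for every $\alpha>0$,
there are elevated networks with $\Omega(n^2)$ cells in the plane
(Theorem~\ref{thm:elevated}).

Second, we determine for which $d$ and $\alpha$ the zones of a flat network can
be disconnected. If $\alpha\le d-2$, every zone is already connected in $\R^d$,
and no extra dimension is needed (Theorem~\ref{thm:connected}).
If $d\ge2$ and $\alpha>d-2$, one zone can have
$\Omega(n^{\lceil d/2\rceil})$ cells (Theorem~\ref{thm:flat}).
In particular, a diagram in $\R^3$ with $\alpha=2$ can have quadratically many
cells. Table~\ref{tab} compares the bounds for $\alpha=2$.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Network & Upper bound of \cite{KLPP} & New upper bound & Lower bound\\
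\hline
flat, $d=2$ & $O(n^3)$ & $O(n^2)$ & $\Omega(n)$ \cite{KLPP}\\
elevated, $d=2$ & -- & $O(n^2)$ & $\Omega(n^2)$ (new)\\
flat, $d=3$ & $O(n^4)$ & $O(n^3)$ & $\Omega(n^2)$ (new)\\
flat, $d\ge4$ & $O(n^{d+1})$ & $n$ & $n$\\
\hline
\end{tabular}
\caption{\label{tab}\sf The maximum number of cells for $\alpha=2$.}
\end{table}

Third, we show that linear growth can fail only through fine tuning.
For \emph{every} network, in every dimension and for every real $\alpha>0$,
the average number of cells over any fixed interval of thresholds is $O(n)$.
Moreover, at any fixed threshold $\beta$, only $O(n\log^{d+2}(1/\epsilon))$
cells contain a point with SINR at least $(1+\epsilon)\beta$
(Theorem~\ref{thm:typical} and Corollary~\ref{cor:typical}).

Both counting results rest on one geometric estimate. Consider the fraction of
the total energy at $p$ that comes from $s_i$. We show that the variation of
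these $n$ functions, summed over all locations and scales, is $O(n)$,
whatever the positions and powers of the stations.

We do not settle the conjecture of \cite{KLPP} in its literal form, namely the
worst case for flat planar networks. There the answer now lies between
$\Omega(n)$ and $O(n^2)$. Our results restrict both ways of resolving it.
A proof must use the fact that the stations lie in the plane, and in a
counterexample with $n^{1+c}$ cells, most cells must have a margin $\epsilon$
below $\exp(-\Omega(n^{c/4}))$. For $d\ge3$ and $\alpha>d-2$ a gap between our
bounds also remains, and our worst-case upper bound requires even $\alpha$.

\paragraph{Related work:}
The closest earlier work is \cite{KLPP}. Its authors later proved a minimum
principle for the SINR function with $\alpha=2$ and used it to bound the number
of cells in which \emph{no} station is heard \cite{KLPPmin}. They also showed,
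for every $\alpha$, that a zone restricted to the Voronoi cell of its station is
convex \cite{KLPPvor}. Weighted Voronoi diagrams can have quadratic complexity in
the plane \cite{AE}. They describe a limit in which $\alpha\to\infty$, whereas
our constructions work for fixed $\alpha$.

A classical inversion turns a zone into a sublevel set of the potential of point
charges. This links our question to Maxwell's problem on the number of equilibria
\cite{GNS,EFO}. Arathoon, Ball and Kvalheim \cite{ABK} recently refuted Maxwell's
bound, using a triangle of charges together with pairs of charges on its axis.
Our construction in $\R^3$ has a similar shape. Theirs yields linearly many
equilibria, and Binyamini et al.\ \cite{BKLNZ} report that neither a superlinear
example nor a polynomial upper bound is known for the Coulomb potential.
That potential is the borderline case $\alpha=d-2$, which
Theorem~\ref{thm:flat} does not cover.

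Several of our tools are borrowed. The worst-case bound uses a weighted form of
Khovanskii's Rolle argument \cite{Kh}. The bound for typical thresholds counts
deep components by polynomial approximation, as in the work of Vitushkin and
Yomdin \cite{YC} and the coarse nodal counts of Buhovsky et al.\ \cite{BPP}.
The covering in Section~\ref{sec:variation} uses the standard hierarchy of nets
\cite{HM}. Circles of interferers appear in \cite{KLPP}, and placing points on
circles in orthogonal planes is a familiar device in combinatorial geometry.

\section{Preliminaries}

\subsection{Geometric notions}
We write $|\cdot|$ for the Euclidean norm, also on $\C^d$. Cubes are closed and
axis-parallel, and logarithms are to base $2$. Unless stated otherwise, the
constants denoted by $C$ or hidden in $O(\cdot)$, $\Omega(\cdot)$ and $\asymp$
depend only on $d$ and $\alpha$.

A solution of a system of equations is \emph{regular} if the gradients of the
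equations are linearly independent there. We use Sard's theorem freely.
In particular, adding almost any linear function to a smooth function makes all
its critical points nondegenerate. A polynomial in $(p,w)$ has \emph{bidegree}
$(D,K)$ if its degree is at most $D$ in $p$ and at most $K$ in $w$.
We need three classical results.

\begin{fact}[multihomogeneous B\'ezout bound, see \cite{MS}]\label{f:bezout}
A system of $a+k$ polynomial equations of bidegree $(D,K)$ in
$(p,w)\in\R^a\times\R^k$ has at most $\binom{a+k}{k}D^aK^k$ regular solutions.
\end{fact}

\begin{fact}[Milnor \cite{Mil}]\label{f:milnor}
If $P$ is a polynomial of degree $D\ge1$ on $\R^d$, then $\{P\ge0\}$ has $O(D^d)$
connected components.
\end{fact}

\begin{fact}[Poincar\'e--Miranda \cite{Mir}]\label{f:miranda}
Let $\mu_1,\dots,\mu_L$ be continuous functions on a box in $\R^L$. Suppose that
each $\mu_j$ is positive on one of the two facets orthogonal to the $j$th axis and
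negative on the other. Then the functions have a common zero.
\end{fact}

\subsection{Wireless networks}
An elevated network consists of a set $S=\{s_1,\dots,s_n\}$ of $n\ge2$ distinct
points of $\R^d\times[0,\infty)$, powers $\psi_j>0$, and parameters $N\ge0$,
$\beta\ge1$ and $\alpha>0$. Receivers lie in $\R^d$, which we identify with
$\R^d\times\{0\}$. The network is flat if $S\subset\R^d$.

The \emph{energy} of $s_j$ at $p$ is $E_j(p)=\psi_j|p-s_j|^{-\alpha}$. It is
convenient to treat the noise as an extra source, with $E_0(p)=N$.
The \emph{share} of source $i$ is
$$u_i(p)~=~\frac{E_i(p)}{\sum_{j=0}^nE_j(p)}~.$$
The shares are nonnegative and sum to $1$. They are real-analytic on
$\R^d\setminus S$ and extend continuously to $\R^d$. At a station $s_i\in\R^d$
we have $u_i=1$, and all other shares vanish. The reception zone of $s_i$ is the
closed set
$$\cH_i~=~\{p\in\R^d\mid u_i(p)\ge y\},\qquad\mbox{where }~
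y=\frac{\beta}{1+\beta}\in[1/2,1).$$
Let $\tau_i$ be its number of cells, and let $\tau=\sum_{i=1}^n\tau_i$.

We close with the inversion mentioned above. A \emph{potential} is a function
$V(x)=\sum_jc_j|x-t_j|^{-\alpha}$ on $\R^d$, with finitely many distinct
\emph{charges} $t_j\in\R^d$ and weights $c_j>0$. It equals $+\infty$ at the
charges. The map $\iota(x)=x/|x|^2$ satisfies
\begin{equation}\label{eq:inv}
|\iota(x)-\iota(t)|~=~\frac{|x-t|}{|x|\,|t|}~.
\end{equation}

\begin{lemma}\label{lem:inv}
(a) For a flat network with $s_1=0$, there is a potential $V$ such that $\iota$
maps $\{x\ne0\mid V(x)\le1/\beta\}$ homeomorphically onto
$\cH_1\setminus\{s_1\}$.\\
(b) Let $d\ge2$ and $c>0$. Let $V$ be a potential with $n-1\ge2$ charges such that
$\{V\le c\}$ has at least $L$ bounded components. Then for all $\beta\ge1$ and
$N\ge0$ there is a flat network with at most $n$ stations and $\tau_1\ge L$.
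\end{lemma}
\Proof
Put $t_j=\iota(s_j)$ for $j\ge2$. By (\ref{eq:inv}),
$$\frac1{\SINR(s_1,\iota(x))}~=~\sum_{j\ge2}\frac{\psi_j|t_j|^\alpha}{\psi_1}
\,|x-t_j|^{-\alpha}+\frac N{\psi_1}\,|x|^{-\alpha},$$
which proves (a). For (b), rescale the weights so that $c=1/\beta$. If $N>0$, move
the origin to a charge. If $N=0$, move it to a point that is not a charge and at
which $V>c$. The displayed formula can then be solved for the stations and their
powers. The point $s_1$ corresponds to $x=\infty$. Since $\{V\le c\}$ contains the
exterior of a ball, $s_1$ is attached only to the image of the unbounded
component, and the bounded components become distinct cells.
\QED

\section{The variation of an SINR diagram}\label{sec:variation}

In this section the network is elevated and $\alpha>0$ is arbitrary.
We first bound the local variation of all the shares by a single quantity
$\omega$. We then cover $\R^d\setminus S$ by cubes over which $\omega$ sums to
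$O(n)$.

For $x\in\R^d\setminus S$, let $\rho(x)$ be the distance from $x$ to $S$. Put
$v_0=0$ and $v_j=\iota(x-s_j)\in\R^{d+1}$ for $j\ge1$, so that
$|v_j|\le1/\rho(x)$. Define
$$\omega(x)~=~\rho(x)\sum_{i,j=0}^nu_i(x)\,u_j(x)\,|v_i-v_j|~\le~2.$$

\begin{lemma}\label{lem:local}
There is a constant $\kappa>0$ with the following property. For every
$x\in\R^d\setminus S$, the shares extend holomorphically to the points $x+h$ with
$h\in\C^d$ and $|h|\le\kappa\rho(x)$. There $|u_i(x+h)|\le2u_i(x)$, and the numbers
$$\sigma_i(x)~=~\sup_{|h|\le\kappa\rho(x)}|u_i(x+h)-u_i(x)|$$
satisfy $\sum_{i=1}^n\sigma_i(x)\le C\omega(x)$.
\end{lemma}
\Proof
Write $\rho=\rho(x)$, and extend the inner product bilinearly to complex vectors.
For $0\le j\le n$ we have $E_j(x+h)=E_j(x)\,e(h,v_j)$, where
$$e(h,v)~=~\big(1+2\langle h,v\rangle+\langle h,h\rangle|v|^2\big)^{-\alpha/2}.$$
Let $|h|\le\kappa\rho$ and $|v|\le1/\rho$, with $\kappa\le1/10$. The expression in
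parentheses is within $3\kappa$ of $1$, and its gradient in $v$ has norm at most
$4\kappa\rho$. So for small $\kappa$ the numbers $e_j=e(h,v_j)$ satisfy
$|e_j-1|\le1/3$ and $|e_i-e_j|\le C\rho|v_i-v_j|$. Now
$$u_i(x+h)=\frac{u_i(x)\,e_i}{\sum_ju_j(x)e_j}~,\qquad
u_i(x+h)-u_i(x)=\frac{u_i(x)\sum_ju_j(x)(e_i-e_j)}{\sum_ju_j(x)e_j}~.$$
The denominator has modulus at least $2/3$, and both assertions follow.
\QED

\begin{lemma}\label{lem:cover}
There is a countable family $\cQ$ of cubes whose interiors cover
$\R^d\setminus S$, such that each $Q\in\cQ$ lies within distance
$\kappa\rho(x_Q)/2$ of its center $x_Q\notin S$, and
$$\sum_{Q\in\cQ}\omega(x_Q)^\theta~\le~\frac{Cn}\theta
\qquad\mbox{for every }0<\theta\le1.$$
\end{lemma}
\Proof
Number the stations so that each $s_j$ with $j\ge2$ is a station farthest from
$\{s_1,\dots,s_{j-1}\}$. Let $r_j$ be that distance, and let $r_1=\infty$.
The sequence $r_j$ is non-increasing. A \emph{scale} is a number $t=2^a$ with
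$a\in\mathbb Z$. The points of $S_t=\{s_j\mid r_j\ge t\}$ are at least $t$ apart,
and every station is at distance less than $t$ from $S_t$. Hence the sets
$$A_{j,t}~=~\{x\in\R^d\mid t\le\rho(x)<2t,~|x-s_j|\le3t\},\qquad s_j\in S_t,$$
cover $\R^d\setminus S$. Cover each $A_{j,t}$ by the interiors of $O(1)$ cubes of
diameter $\kappa t$ centered in $A_{j,t}$. These cubes form $\cQ$.

Call a pair $(j,t)$ with $s_j\in S_t$ \emph{busy} if the distance from $s_j$ to
some station lies in $[t/4,8t]$. In that case a point $s_i\in S_{t/8}$ within
distance $t/8$ of this station satisfies $i\ne j$ and $|s_i-s_j|\le9t$. Charge the
pair to $l=\max\{i,j\}$. Then $t/8\le r_l\le9t$ and $|s_j-s_l|\le9t$. So each $l$
is charged at $O(1)$ scales, and by $O(1)$ indices $j$ at each scale. Thus there
are $O(n)$ busy pairs. Since $\omega\le2$, their cubes contribute $O(n)$.

For each $j$, split the scales $t\le r_j$ at which $(j,t)$ is not busy into maximal
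runs of consecutive scales. The total number of runs is at most $n$ plus the
number of busy pairs. It therefore suffices to show that each run contributes
$O(1/\theta)$.

Fix $j$ and a run, with infimum $t_-\ge0$ and supremum $t_+\le\infty$.
The intervals $[t/4,8t]$ of consecutive scales overlap. So every station is either
\emph{inner}, at distance at most $t_-/4$ from $s_j$, or \emph{outer}, at distance
at least $8t_+$. We count the noise as an outer source.
Let $t$ belong to the run and let $x\in A_{j,t}$, so that $t\le|x-s_j|\le3t$.
We split the sum defining $\omega(x)$ into three parts.

\noindent{\bf Inner pairs.} An inner station satisfies
$3t/4\le|x-s_i|\le13t/4$. By (\ref{eq:inv}), $|v_i-v_j|\le t_-/t^2$.
So these pairs contribute $O(t_-/t)$.

\noindent{\bf Outer pairs.} An outer station satisfies
$5/8\le|x-s_i|/|s_j-s_i|\le11/8$, and hence $|v_i|\le1/(5t_+)$.
So these pairs contribute $O(t/t_+)$.

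\noindent{\bf Mixed pairs.} Let $U_{\rm in}$ and $U_{\rm out}$ be the total shares
of the two classes at $x$. These pairs contribute at most
$4U_{\rm in}U_{\rm out}$. By the distance estimates above,
$U_{\rm out}/U_{\rm in}\asymp Bt^\alpha$, where
$$B~=~\Big(N+\sum_{s_i\rm~outer}\psi_i|s_i-s_j|^{-\alpha}\Big)\Big/
\sum_{s_i\rm~inner}\psi_i$$
does not depend on $t$. Also
$U_{\rm in}U_{\rm out}\le\min\{U_{\rm out}/U_{\rm in},U_{\rm in}/U_{\rm out}\}$.

Altogether,
$$\omega(x)~\le~C\Big(\frac{t_-}t+\frac t{t_+}+
\min\Big\{Bt^\alpha,\frac1{Bt^\alpha}\Big\}\Big),$$
where the last term is $0$ if $B=0$. Summed over the run, the $\theta$th powers of
the three terms are bounded by geometric series with ratio $2^{-\theta}$ or
$2^{-\alpha\theta}$ and terms at most $1$. Their total is $O(1/\theta)$.
\QED

\section{The number of connected cells}

We now derive two upper bounds from the covering $\cQ$.
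Subsection~\ref{sec:typical} treats typical thresholds, for all $\alpha$.
Subsection~\ref{sec:worst} treats every threshold, for even $\alpha$.

\subsection{Typical thresholds}\label{sec:typical}
Fix the stations, the powers and the noise, and write $\tau(y)$ for the number of
cells when $\beta=y/(1-y)$.\footnote{This is a step function of $y$, because the
zones are definable in the o-minimal structure $\R_{\exp}$ \cite{Wil}.
We use only its measurability.}

\begin{theorem}\label{thm:typical}
Let $d\ge1$ and $\alpha>0$. For every elevated network and every set
$Y\subseteq[1/2,1)$ of Lebesgue measure $\delta>0$,
$$\frac1\delta\int_Y\tau(y)\,dy~\le~Cn\log^{d+2}(1/\delta).$$
\end{theorem}
\Proof
Call a pair $(i,Q)$, with $1\le i\le n$ and $Q\in\cQ$, \emph{relevant} if
$u_i(x_Q)\ge1/4$ and $\sigma=\sigma_i(x_Q)>0$. Each cube belongs to at most four
relevant pairs.

Fix a relevant pair and an integer $l\ge2$, and put $\eta=2^{1-l}\sigma$.
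Cauchy's estimates on the complex lines through $x_Q$ show that the Taylor
polynomial of $u_i$ of degree $l$ at $x_Q$ differs from $u_i$ by at most
$2^{-l}\sigma$ on $Q$. Add a small generic linear function to it. We obtain a
polynomial $P$ with $|P-u_i|\le\eta$ on $Q$, whose restriction to each open face of
$Q$ has only nondegenerate critical points. (The faces include the vertices and
the interior.) By Fact~\ref{f:bezout}, there are at most $3^dl^d$ such points $q$.
We call each tuple $(i,Q,l,q)$ a \emph{witness}, and we say that it is
\emph{active} for the values $y$ with $y+\eta<P(q)\le y+5\eta$. These values form
an interval of length $4\eta=2^{3-l}\sigma$.

Almost every $y$ is a regular value of all the shares on $\R^d\setminus S$.
Fix such a $y$. We claim that every cell $Z\ne\R^d$ of $\cH_i$ contains the point
$q$ of an active witness $(i,Q,l,q)$.

Take a boundary point $p$ of $Z$. Then $u_i(p)=y$, so $p\notin S$, and $p$ is
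interior to some $Q\in\cQ$. By Lemma~\ref{lem:local}, $u_i(x_Q)\ge y/2\ge1/4$.
Let $Z'\subseteq Z$ be the component of $\cH_i\cap Q$ that contains $p$. Since
$\nabla u_i(p)\ne0$, the number $\max_{Z'}u_i-y$ is positive. It is at most
$2\sigma_i(x_Q)$. So $(i,Q)$ is relevant, and for a suitable $l\ge2$,
$$y+2\eta~<~\max_{Z'}u_i~\le~y+4\eta.$$
At a point where this maximum is attained, $P>y+\eta$. The component of
$\{P\ge y+\eta\}\cap Q$ through that point lies in $\cH_i$, and hence in $Z'$.
Let $q$ maximize $P$ on this component. Then $y+\eta<P(q)\le y+5\eta$. Moreover,
$q$ is a local maximum of $P$ on $Q$, so it is a critical point on its face.
This proves the claim.

Thus $\tau(y)$ is at most $n$ plus the number of active witnesses. For
$0<\theta\le1$ we have $\min\{\delta,a\}\le\delta^{1-\theta}a^\theta$.
By Lemmas~\ref{lem:local} and~\ref{lem:cover},
\begin{align*}
\int_Y\tau(y)\,dy&~\le~n\delta+\sum_{(i,Q)\rm~relevant}\ \sum_{l\ge2}3^dl^d
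\min\{\delta,\,2^{3-l}\sigma_i(x_Q)\}\\
&~\le~n\delta+C\delta^{1-\theta}\sum_{Q\in\cQ}\omega(x_Q)^\theta
\sum_{l\ge2}l^d2^{-l\theta}~\le~Cn\,\delta^{1-\theta}\theta^{-d-2}.
\end{align*}
Finally take $\theta=1/\log(1/\delta)$, so that $\delta^{-\theta}=2$.
\QED

\begin{corollary}\label{cor:typical}
Every elevated network has the following properties.\\
(a) If $\beta$ is uniformly distributed in a fixed interval
$[\beta_1,\beta_2]\subset[1,\infty)$, then the expected number of cells is $O(n)$,
with a constant that also depends on the interval.\\
(b) For $\beta\ge1$ and $0<\epsilon\le1/2$, the number of cells that contain a
point where their station has SINR at least $(1+\epsilon)\beta$ is
$O(n\log^{d+2}(\beta/\epsilon))$.
\end{corollary}
\Proof
For (a), take $Y=[1/2,1)$ and note that $y$ has bounded density. For (b), each cell
in question contains a cell of the diagram with threshold $\beta'$, for every
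$\beta'\in[\beta,(1+\epsilon)\beta]$. The corresponding values of $y$ fill an
interval $Y$ of length at least $\epsilon/(5\beta)$.
\QED

\subsection{Arbitrary thresholds}\label{sec:worst}

\begin{theorem}\label{thm:upper}
Let $d\ge1$, and let $\alpha$ be an even integer. Every elevated network, and in
particular every flat one, satisfies $\tau=O(n^d)$.
\end{theorem}

The plan is to mark each cell by a solution of a polynomial system that depends on
the station through boundedly many parameters. Rolle's theorem removes these
parameters one at a time. When none is left, the system is the same for all
stations, and B\'ezout's bound is applied to it only once. Weighting the solutions
by the shares prevents different stations from paying for the same solution.

Let $q_j(p)=|p-s_j|^\alpha$, which is a polynomial of degree $\alpha$, and put
$$\Pi~=~\prod_{j=1}^nq_j~,\qquad B~=~N\Pi+\sum_{j=1}^n\psi_j\,\Pi/q_j~.$$
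The polynomial $B$ is positive on $\R^d$, because the stations are distinct.
Hence $u_i=\psi_i(\Pi/q_i)/B$ is smooth on all of $\R^d$.
We regard $u_i$ as a function on $\R^d\times\R^k$, with coordinates $(p,w)$, that
does not depend on $w$. In the next two lemmas $D,K\ge1$, and the constants may
also depend on $k$ and $K$.

\begin{lemma}\label{lem:curve}
For $1\le i\le n$, let $\Gamma_i\subset\R^d\times\R^k$ be the solution set of
$d+k-1$ polynomial equations of bidegree $(D,K)$, all of whose solutions are
regular. Then
$$\sum_{i=1}^n\int_{\Gamma_i}|du_i|~\le~CnD^{d-1}.$$
\end{lemma}
\Proof
Let $Q\in\cQ$ have side length $\ell$. For almost every $c$, the points of
$\Gamma_i$ with $p_a=c$ are regular solutions of a system in the remaining
$(d-1)+k$ variables. By Fact~\ref{f:bezout} there are $O(D^{d-1})$ of them.
Integrating over $c$ shows that $\int|dp_a|=O(\ell D^{d-1})$ on the part of
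$\Gamma_i$ over $Q$. Cauchy's estimate gives
$\ell\cdot\sup_Q|\nabla u_i|\le2\sigma_i(x_Q)$. So this part contributes
$O(D^{d-1}\sigma_i(x_Q))$ to $\int_{\Gamma_i}|du_i|$. Points over a station
contribute nothing, since $u_i$ is extremal there. Now sum over $i$ and $Q$, using
Lemma~\ref{lem:local} and Lemma~\ref{lem:cover} with $\theta=1$.
\QED

For $0\le r\le k$, an \emph{$r$-parameter family} of bidegree $(D,K)$ is the solution
set $M\subset\R^d\times\R^k$ of $d+k-r$ polynomial equations $F_\nu=0$ of that
bidegree, all of whose solutions are regular. For $a\in\R^r$, let $M[a]$ be the set
of regular solutions of the square system
$$F_1=\dots=F_{d+k-r}=0,\qquad(w_1,\dots,w_r)=a.$$
This set is finite, by Fact~\ref{f:bezout}.

\begin{lemma}\label{lem:rolle}
For every $r$-parameter family $M$ of bidegree $(D,K)$ and all
$a_1,\dots,a_n\in\R^r$,
$$\sum_{i=1}^n\ \sum_{x\in M[a_i]}u_i(x)~\le~C\,(D^d+nD^{d-1}).$$
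\end{lemma}
\Proof
We use induction on $r$. If $r=0$, all the sets $M[a_i]$ equal $M$. This set has
$O(D^d)$ points, and the shares at each point sum to at most $1$.

Let $r\ge1$. Regular solutions persist and move continuously when $a_i$ is
perturbed, so it suffices to prove the bound for a dense set of choices of the
$a_i$. Write $a_i=(a_i',c_i)$ with $a_i'\in\R^{r-1}$. We may assume that $a_i'$ is a
regular value of $(w_1,\dots,w_{r-1})$ on $M$. Then
$$\Gamma_i~=~M\cap\{(w_1,\dots,w_{r-1})=a_i'\}$$
is a smooth closed subset of dimension one, to which Lemma~\ref{lem:curve} applies.
The cross product of $\nabla F_1,\dots,\nabla F_{d+k-r},\nabla w_1,\dots,\nabla
w_{r-1}$ is a nowhere vanishing tangent field on $\Gamma_i$, and we use it to orient
$\Gamma_i$. The derivative of $w_r$ along this field is
$$J~=~\det(\nabla F_1,\dots,\nabla F_{d+k-r},\nabla w_1,\dots,\nabla w_r).$$
The polynomial $J$ has bidegree $((d+k)D,(d+k)K)$ and does not depend on $i$.
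The set $M[a_i]$ consists of the points of $\Gamma_i$ with $w_r=c_i$ and $J\ne0$.

Choose $\Lambda$ so that the open cube $(-\Lambda,\Lambda)^{d+k}$ contains every
$M[a_i]$, and so that $\pm\Lambda$ are regular values of every coordinate on $M$ and
on each $\Gamma_i$. Inside this cube, $\Gamma_i$ consists of loops and of arcs that
start and end on the boundary of the cube. We give each $x\in M[a_i]$ a
\emph{partner} on $\Gamma_i$, as follows.

If $x$ is the first point of $M[a_i]$ on an arc, its partner is the starting point
of that arc. Otherwise $x$ has a predecessor in $M[a_i]$ on its arc or loop. (On a
loop, the predecessor may be $x$ itself.) Between the predecessor and $x$, the
function $w_r$ is not constant, and it has the same value at both ends. So $J$
takes both signs there, and hence takes every sufficiently small positive value.
Choose one $\varepsilon>0$ that is small enough for all $i$ and $x$, and that is a
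regular value of $J$ on $M$ and on each $\Gamma_i$. The partner of $x$ is a point
with $J=\varepsilon$ strictly between the predecessor and $x$.

For fixed $i$ the partners are distinct, and the sub-arcs leading from the partners
to their points do not overlap. Therefore
\begin{equation}\label{eq:partner}
\sum_{x\in M[a_i]}u_i(x)~\le~\sum_{x'\rm~partner}u_i(x')+\int_{\Gamma_i}|du_i|.
\end{equation}
Sum (\ref{eq:partner}) over $i$. The integrals contribute $O(nD^{d-1})$, by
Lemma~\ref{lem:curve}. So do the partners on the hyperplanes $p_a=\pm\Lambda$, by
Fact~\ref{f:bezout}. Every other partner on $\Gamma_i$ belongs to $M'[a_i']$, where
$M'$ is one of the $2k+1$ sets
$$M\cap\{J=\varepsilon\},\qquad M\cap\{w_b=\pm\Lambda\}\quad(1\le b\le k).$$
By the choice of $\varepsilon$ and $\Lambda$, each of these sets is an
$(r-1)$-parameter family of bidegree $((d+k)D,(d+k)K)$. None of them depends on $i$.
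The induction hypothesis thus bounds the total weight of the remaining partners by
$O(D^d+nD^{d-1})$.
\QED

\noindent{\bf Proof of Theorem~\ref{thm:upper}:}
The polynomial
$$G_i~=~\Pi-(y/\psi_i)\,q_iB~=~(q_iB/\psi_i)\,(u_i-y)$$
has degree at most $D=\alpha(n+1)$, and $\cH_i=\{G_i\ge0\}$. As $|p|\to\infty$, each
share tends to a limit, and these limits sum to at most $1$. Since $y\ge1/2$, at
most two zones are unbounded. They have $O(n^d)$ cells, by Fact~\ref{f:milnor}.

Let $\cH_i$ be bounded. It has finitely many cells, and they are compact. Surround
them by disjoint bounded open sets on which $u_i>1/4$ and on whose boundaries
$G_i<0$. For a small generic $b_i\in\R^d$, the function
$G_i(p)+\langle b_i,p\rangle$ has a nondegenerate local maximum in each of these
sets.

Let $w\in\R^k$ list the coefficients of a polynomial $q$ of degree at most $\alpha$
on $\R^d$, followed by a vector $b\in\R^d$. Then $k$ depends only on $d$ and
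$\alpha$. The $d$ equations
$$\nabla_p(\Pi-qB)+b~=~0$$
define a $k$-parameter family $M$ of bidegree $(D,1)$; all solutions are regular
because of the term $b$. Take $a_i=((y/\psi_i)q_i,\,b_i)$, with $b_i=0$ if $\cH_i$
is unbounded. The local maxima found above are points of $M[a_i]$, each of weight
$u_i>1/4$. By Lemma~\ref{lem:rolle}, the bounded zones have
$O(D^d+nD^{d-1})=O(n^d)$ cells in total.
\QED

\section{Constructions with many connected cells}

Both of our constructions first create many thin, rotationally symmetric reception
regions. Rings of distant interferers then cut all of these regions at once.
Subsections~\ref{sec:rings} and~\ref{sec:strategy} develop this mechanism, and the
two subsections after them apply it.

Throughout, $d\ge2$, $k=\lfloor d/2\rfloor$ and $\gamma=\alpha/2$. We write a point
of $\R^d$ as $x=(z,\zeta)$, where $z\in\C^k$ and $\zeta\in\R$. If $d$ is even,
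$\zeta$ is absent. A set or a function is \emph{radial} if it depends only on
$(|z|,\zeta)$.

\subsection{Rings of interferers}\label{sec:rings}
Fix $m\ge5$. In each of the $k$ coordinate planes of $\C^k$, place a regular
$m$-gon of radius $R$. With $\mathbf e_1,\dots,\mathbf e_k$ the standard basis of
$\C^k$, let
$$W_R(x)~=~\frac1m\sum_{a=1}^k\sum_{j=0}^{m-1}
\big|x-Re^{2\pi\mathrm ij/m}\,\mathbf e_a\big|^{-\alpha}.$$
Let $\cW$ be the closed set of points at which some $z_a$ is zero or has an argument
in $(2\pi/m)\mathbb Z$. We call $\cW$ the \emph{walls}. Its complement has $m^k$
components, the \emph{chambers}. Rotating the coordinates $z_a$ independently by
multiples of $2\pi/m$ preserves $W_R$ and permutes the chambers transitively.

\begin{lemma}\label{lem:ring}
There is a constant $c_0\in(0,1/4)$ such that for every $x=(z,\zeta)\in\cW$ with
$z\ne0$ and $|x|\le c_0R$, some $x'=(z',\zeta)$ satisfies $|z'|=|z|$ and
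$W_R(x')<W_R(x)$.
\end{lemma}
\Proof
Put $A=R^2+|x|^2$, $\xi_a=2R|z_a|/A\le2c_0$ and $\phi_a=\arg z_a$. Then
$W_R(x)=A^{-\gamma}\sum_af(\xi_a,\phi_a)$, where
$$f(\xi,\phi)~=~\frac1m\sum_{j=0}^{m-1}\big(1-\xi\cos(\phi-2\pi j/m)\big)^{-\gamma}
~=~\sum_{l\ge0}g_l\,\xi^l\cdot\frac1m\sum_{j=0}^{m-1}\cos^l(\phi-2\pi j/m)$$
and $g_l=\binom{\gamma+l-1}l>0$. The quantity $A$ is the same for $x$ and $x'$.

The function $\cos^l\phi$ is a nonnegative combination of the functions
$\cos\nu\phi$ with $0\le\nu\le l$. Averaging over $j$ keeps exactly the terms in
which $m$ divides $\nu$. This has two consequences. First,
$f(\xi,\phi)=\sum_{\nu\ge0}f_\nu(\xi)\cos(\nu m\phi)$, where all $f_\nu\ge0$ and
$f_1(\xi)>0$ for $\xi>0$. Hence $f(\xi,\pi/m)<f(\xi,0)$ for $\xi>0$.
Second, since $m\ge5$,
$$f(\xi,\phi)~=~1+\tfrac12g_2\xi^2+\tfrac38g_4\xi^4+O(\xi^5),$$
uniformly in $m$ and $\phi$.

If some $z_a\ne0$ has its argument in $(2\pi/m)\mathbb Z$, rotate it by $\pi/m$.
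Otherwise $z_a=0$ and $z_b\ne0$ for some $a$ and $b$. Replace both coordinates by
$|z_b|/\sqrt2$. This changes $\sum_af(\xi_a,\phi_a)$ by
$-\frac3{16}g_4\xi_b^4+O(\xi_b^5)$, which is negative when $c_0$ is small enough.
\QED

\subsection{Construction strategy}\label{sec:strategy}
Let $X_1,\dots,X_L$ be nonempty compact radial sets on which $z\ne0$ and
$|x|\le c_0R$. Let $b=(b_1,\dots,b_L)$ range over a box. On $X_j$, consider a
function
$$f_j(x;b)~=~g_j(x;b)+\tilde g_j(x;b)\,W_R(x),$$
where $g_j$ and $\tilde g_j>0$ are jointly continuous, and radial in $x$.
For a given level $c$, we impose two requirements on each $j$.
\begin{description}
\item{(R1)} $f_j>c$ on the boundary $\partial X_j$, for every $b$.
\item{(R2)} $\min_{X_j}f_j>c$ whenever $b_j$ is at one end of its range, and
$\min_{X_j}f_j<c$ whenever $b_j$ is at the other end.
\end{description}

\begin{lemma}\label{lem:tune}
If (R1) and (R2) hold, then there is a choice of $b$ such that, for every $j$,
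$f_j>c$ on $\partial X_j\cup(X_j\cap\cW)$, while $f_j<c$ at some point of $X_j$ in
each chamber. Consequently $\{f_j\le c\}$ has at least $m^k$ components in the
interior of $X_j$.
\end{lemma}
\Proof
The functions $\mu_j(b)=\min_{X_j}f_j$ and $\mu_j'(b)=\min_{X_j\cap\cW}f_j$ are
continuous, and $\mu_j'>\mu_j$ by Lemma~\ref{lem:ring}. By compactness, there is
$\eta>0$ such that $\mu_j'\ge\mu_j+2\eta$ for all $j$ and $b$, and such that (R2)
still holds with $c-\eta$ in place of $c$. Fact~\ref{f:miranda} provides a $b$ with
$\mu_j(b)=c-\eta$ for all $j$. Then $f_j\ge c+\eta$ on $X_j\cap\cW$. In particular, a
minimizer of $f_j$ lies in a chamber, and by symmetry every chamber contains one.
\QED

The conclusion consists of strict inequalities on compact sets. So the resulting
components have nonempty interior, and they survive the addition of sufficiently
weak stations or charges away from these sets. It therefore suffices to build
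networks with $O(m)$ stations for every $m\ge5$.

\subsection{$\Omega(n^{\lceil d/2\rceil})$ cells for a single station}
We construct a potential and then apply Lemma~\ref{lem:inv}(b).
Assume that $\alpha>d-2$.

\subsubsection{The far charges}
If $d$ is even, let $\Phi_R=W_R$ and $\lambda=0$. If $d$ is odd, let
$\lambda=k/(2\gamma+1)$, and obtain $\Phi_R$ from $W_R$ by adding charges of weight
$\lambda/2$ at the two points $(0,\pm R)$. For a unit vector $\mathbf u$, uniformly for
$x$ in a compact set,
$$R^\alpha|x-R\mathbf u|^{-\alpha}~=~1+\frac{2\gamma\langle x,\mathbf u\rangle}R+
\frac{2\gamma(\gamma+1)\langle x,\mathbf u\rangle^2-\gamma|x|^2}{R^2}+O(R^{-3}).$$
When we sum over the charges, the linear terms cancel, and the average of
$\langle x,\mathbf u\rangle^2$ over the $a$th polygon is $|z_a|^2/2$. For odd $d$,
the coefficient of $\zeta^2/R^2$ is $\gamma((2\gamma+1)\lambda-k)=0$. In both cases,
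the coefficient of $|z|^2/R^2$ is $c_*=\gamma(\gamma+1-k-\lambda)$. Explicitly,
$$c_*=\frac\gamma2\,(\alpha+2-d)\quad\mbox{for even }d,\qquad
c_*=\frac{\gamma(\gamma+1)}{2\gamma+1}\,(\alpha+2-d)\quad\mbox{for odd }d.$$
So $c_*>0$ precisely because $\alpha>d-2$. With $C_R=R^2(k+\lambda)/c_*$, we get
\begin{equation}\label{eq:far}
\frac{R^{\alpha+2}}{c_*}\,\Phi_R(x)-C_R~\longrightarrow~|z|^2
\qquad(R\to\infty),
\end{equation}
uniformly on compact sets.

\subsubsection{The near charges}
Write $t=|z|^2$. A \emph{gadget} of weight $b$ is the following set of charges.
We denote by $U_b$ the sum of its potential and the limit $t$ in (\ref{eq:far}).

For even $d$, the gadget is one charge of weight $b$ at the origin, so
$U_b=t+bt^{-\gamma}$. For $b=b^*=1/\gamma$, this function has a strict local minimum
at $t=1$.

For odd $d$, the gadget consists of charges of weight $b/2$ at $(0,\pm1)$, so
$$U_b~=~t+\frac b2\Big[(t+(\zeta-1)^2)^{-\gamma}+(t+(\zeta+1)^2)^{-\gamma}\Big].$$
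Take $b=b^*=2^{\gamma+1}/\gamma$. At $(t,\zeta)=(1,0)$ both first derivatives vanish,
and so does the mixed second derivative. Moreover
$\partial_t^2U_b=(\gamma+1)/2$ and $\partial_\zeta^2U_b=2\gamma$. So this point is
again a strict local minimum.

In either case, let $\mu$ be the value of this minimum. Take a small closed interval
or disk around the minimum, contained in $\{t>0\}$, on which the minimum is unique.
Let $X\subset\R^d$ be the corresponding compact radial set. Since $U_b$ is strictly
increasing in $b$, a sufficiently small $\delta>0$ satisfies
\begin{equation}\label{eq:gadget}
U_b>\mu\ \mbox{ on }\partial X\ \mbox{ for }|b-b^*|\le\delta,\qquad
\min_XU_{b^*-\delta}~<~\mu~<~\min_XU_{b^*+\delta}~.
\end{equation}

\subsubsection{Combining the two}
For even $d$, use $L=1$ gadget, with $X_1=X$. For odd $d$, use $L=m$ gadgets,
translated by $\Lambda,2\Lambda,\dots,m\Lambda$ along the $\zeta$-axis, and let
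$X_1,\dots,X_m$ be the corresponding translates of $X$. Give the $j$th gadget a
weight $b_j\in[b^*-\delta,b^*+\delta]$. Let $V$ be the potential of all the gadgets
plus $R^{\alpha+2}\Phi_R/c_*$.

Choose $\Lambda$ large, and then $R$ large. The sets $X_j$ are then disjoint and lie
in the ball of radius $c_0R$. On $X_j$, the other gadgets contribute
$O(m\Lambda^{-\alpha})$. So by (\ref{eq:far}), $V-C_R$ is as close as we wish to the
translate of $U_{b_j}$ on $X_j$, uniformly in $b$. The inequalities
(\ref{eq:gadget}) are strict, so (R1) and (R2) hold for $f_j=V$ and $c=C_R+\mu$.
Also, $V$ is a radial function plus a positive multiple of $W_R$.

By Lemma~\ref{lem:tune}, for a suitable $b$ the set $\{V\le c\}$ has at least
$Lm^k=m^{\lceil d/2\rceil}$ bounded components. The potential has at most
$(k+2)m+2$ charges. Lemma~\ref{lem:inv}(b) now yields the following.

\begin{theorem}\label{thm:flat}
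Let $d\ge2$, $\alpha>d-2$, $\beta\ge1$ and $N\ge0$. There are flat networks of $n$
stations with $\tau_1=\Omega(n^{\lceil d/2\rceil})$. In particular, for $d=3$,
$\alpha>1$ and $m\ge5$, there is a flat network of $3m+3$ stations with
$\tau_1\ge m^2$.
\end{theorem}

\subsection{$\Omega(n^2)$ cells in the plane for elevated stations}
Let $d=2k$ be even, and let $\alpha>0$ be arbitrary. This time the thin regions are
concentric shells, each belonging to a different station.

Place stations $s_0,\dots,s_{m+1}$ above the origin, with $s_j$ at height
$\Lambda^j$. (In this subsection, the index $0$ denotes a station.) For parameters
$b_1,\dots,b_m\in[\beta,2\beta]$ and $b_{m+1}=\beta$, assign the powers
$$\psi_0=1,\qquad\psi_j=b_j\sum_{l<j}\psi_l\quad(1\le j\le m+1).$$
For $1\le j\le m$, let $X_j=\{\Lambda^{j-1}\le|x|\le\Lambda^{j+2}\}$. First consider
these stations alone, without noise. The lower stations are closer to every
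receiver, so
\begin{equation}\label{eq:cap}
\SINR(s_j,x)~<~\psi_j\Big/\sum_{l<j}\psi_l~=~b_j\qquad\mbox{for all }x\in\R^d.
\end{equation}
As $\Lambda\to\infty$, the following limits hold uniformly in $b$.
\begin{itemize}
\item On $|x|=\Lambda^{j-1}$, we have $E_j/E_{j-1}\to0$.
\item On $|x|=\Lambda^{j+2}$, we have
$E_j/E_{j+1}\to\psi_j/\psi_{j+1}\le2\beta/(1+2\beta)<1$.
\item On $|x|=\Lambda^{j+1/2}$, we have $E_l/E_j\to\psi_l/\psi_j$ for $l<j$ and
$E_l/E_j\to0$ for $l>j$. Hence $\SINR(s_j,x)\to b_j$.
\end{itemize}
Fix $\Lambda$ so large that $\SINR(s_j,\cdot)<\beta$ on $\partial X_j$, and
$\SINR(s_j,\cdot)>3\beta/2$ on $|x|=\Lambda^{j+1/2}$ whenever $b_j=2\beta$.

Now take $R=\Lambda^{m+2}/c_0$. Add stations of power $\varepsilon/m$ at the vertices of
the $k$ polygons, and add noise $\varepsilon N$. Then
$$f_j~=~\frac1{\SINR(s_j,\cdot)}~=~
\frac{\sum_{l\ne j}E_l+\varepsilon N}{E_j}+\frac\varepsilon{E_j}\,W_R~,$$
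where $l$ ranges over the stations above the origin. This has the form required in
Subsection~\ref{sec:strategy}. Put $c=1/\beta$. The additions only lower the SINR.
So (R1) holds, and by (\ref{eq:cap}), $\min_{X_j}f_j>c$ when $b_j=\beta$. For small
$\varepsilon$ we still have $\min_{X_j}f_j<c$ when $b_j=2\beta$. So (R2) holds as well.

By Lemma~\ref{lem:tune}, for a suitable $b$ each of $s_1,\dots,s_m$ has at least
$m^k$ cells. Dividing all powers and the noise by $\varepsilon$ makes the noise equal
to $N$ without changing the diagram. There are $(k+1)m+2$ stations. Together with
Theorem~\ref{thm:upper}, this proves the following.

\begin{theorem}\label{thm:elevated}
Let $d$ be even, $\alpha>0$, $\beta\ge1$ and $N\ge0$. There are elevated networks of
$n$ stations with $\tau=\Omega(n^{d/2+1})$. In particular, for every even $\alpha$,
the maximum number of cells in the planar diagram of $n$ elevated stations is
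$\Theta(n^2)$.
\end{theorem}

\section{Connectivity of reception zones}

It remains to show that the condition $\alpha>d-2$ in Theorem~\ref{thm:flat} is
necessary. We also record a short proof, valid for every $\alpha>0$, of the
connectivity theorem that \cite{KLPP} proves for $\alpha\ge2$. It uses the standard
lifting to a paraboloid.

A subset of $\R^{d+1}$ is \emph{hyperbolically convex} if, together with any two of
its points in a closed half-space bounded by $\R^d$, it contains the hyperbolic
geodesic that joins them in that half-space. This geodesic is a vertical segment, or
an arc of a vertical circle centered on $\R^d$.

\begin{theorem}\label{thm:connected}
Consider a flat network in $\R^d$.\\
(a) If $\alpha\le d-2$, then every zone is connected, so $\tau=n$.\\
(b) For every $\alpha>0$, every zone drawn in $\R^{d+1}$ is hyperbolically convex and
connected.
\end{theorem}
\Proof
It suffices to consider $\cH_1$, with $s_1=0$.

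For (a), note that $d\ge3$, and let $V$ be the potential of Lemma~\ref{lem:inv}(a).
Since
$$\Delta|x|^{-\alpha}~=~\alpha(\alpha+2-d)\,|x|^{-\alpha-2}~\le~0,$$
the function $V$ is superharmonic on the complement of the charges. It is also
real-analytic and non-constant on this connected set. By the strong minimum
principle, it has no local minimum.

The open set $O=\{V<1/\beta\}$ contains the exterior of a ball. Any other component
of $O$ would be bounded and would contain a local minimum, so $O$ is connected. For
the same reason, every point with $V=1/\beta$ lies in the closure of $O$. Thus $\cH_1$
lies between the connected set $\iota(O\setminus\{0\})$ and its closure, and is
therefore connected.

For (b), map $(x,h)\in\R^d\times[0,\infty)$ to $(x,t)$, where $t=|x|^2+h^2$. This is a
homeomorphism onto the convex set $\{t\ge|x|^2\}$. Vertical flats and spheres
centered on $\R^d$ are given by affine equations in $(x,t)$, so geodesics become
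straight segments. The squared distance to $s_j$ becomes the affine function
$\ell_j=t-2\langle x,s_j\rangle+|s_j|^2$. Put $\ell_0=1$, $\psi_0=N$ and
$\gamma=\alpha/2$. The reception condition now reads
$$\ell_1~\le~(\psi_1/\beta)^{1/\gamma}\,M(\ell),\qquad\mbox{where }~
M(\ell)=\Big(\sum_{j\ne1}\psi_j\ell_j^{-\gamma}\Big)^{-1/\gamma}.$$
Here $M$ is extended by continuity to be $0$ at the interfering stations.
On the positive orthant, $M$ is positive and homogeneous of degree one, and the set
$\{M\ge1\}=\{\sum_{j\ne1}\psi_j\ell_j^{-\gamma}\le1\}$ is convex. So $M$ is concave,
and the image of the upper half of the zone is convex. The lower half is its mirror
image, and both halves contain $s_1$.
\QED

\end{document}
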